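\documentclass[11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\B}{\operatorname{B}}

\title[Radon transforms of matroids]{Radon transforms of matroids need not be injective}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By the top-heavy theorem, a matroid of rank $d$ has at least as many flats of rank $l$
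as flats of rank $k$ whenever $k\le l\le d-k$. We prove that the incidence matrix between
these flats, Kung's Radon transform, need not have full rank in characteristic zero.
Counterexamples realisable over $\Q$ exist for every $k\ge2$. For $k\ge3$, the kernel can be
arbitrarily large, and there are connected counterexamples as well.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{intro}
Let $M$ be a matroid of rank $d$ with $W_k(M)$ flats of rank $k$.
Dowling and Wilson \cite{DW74,DW75} conjectured that $W_k(M)\le W_l(M)$ for $k\le l\le d-k$.
The most direct explanation of this inequality would be the injectivity of the
\emph{Radon transform} $R_{k,l}$. This map sends a rational-valued function $f$ on the flats of
rank $k$ to the function
\[
(R_{k,l}f)(G)=\sum_{F\subseteq G}f(F)
\]
on the flats of rank $l$, so its matrix is the incidence matrix of the two ranks.
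Kung developed this approach to the conjecture in \cite{Kun79,Kun86,Kun93,Kun00}.
Stated for the whole range of the conjecture, the underlying problem is the following.

\begin{question}\label{ques}
Is $R_{k,l}$ injective for every matroid of rank $d$ and all $k\le l\le d-k$?
\end{question}

The answer is positive for $k\le1$ \cite{Kun79}, for Boolean matroids \cite{Got66}, and for
finite projective geometries \cite{Kan72}. Kung's later papers concern consecutive ranks:
\cite{Kun93} treats partition lattices, and \cite{Kun00} treats lines and planes in matroids
whose lines all have the same size.

The conjecture of Dowling and Wilson is now a theorem of Huh and Wang \cite{HW17} in the
realisable case and of Braden, Huh, Matherne, Proudfoot and Wang \cite{BHMPW} in general.
Both proofs show that a \emph{weighted} incidence matrix has full rank, the weight of
$F\subseteq G$ being the number of bases of the minor between $F$ and $G$.
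These weights cannot in general be removed by rescaling rows and columns, so the proofs do not
decide Question~\ref{ques}. We know of no earlier answer to it.
In this paper, we show that the answer is negative for every $k\ge2$.

\subsection{Results}
Write $U_{m,n}$ for the uniform matroid of rank $m$ on $n$ elements, and put
\[
M_0=U_{3,4}\oplus U_{3,4}\oplus U_{2,24}.
\]
This is a simple matroid of rank $8$ on $32$ elements, and it is realisable over $\Q$.

\begin{theorem}\label{thm1}
The Radon transform $R_{2,6}$ of $M_0$ is not injective.
\end{theorem}

In higher rank, the kernel can account for a fixed proportion of all functions,
and the failure is not confined to direct sums.

\begin{theorem}\label{thm2}
Let $k\ge3$.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item For $n\ge2$, the matroid $M=M_0\oplus U_{2,n}^{\oplus(k-2)}$ has rank $2k+4$,
is realisable over $\Q$, and satisfies
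\[
\dim\ker R_{k,k+4}\ge(n-1)^{k-2}.
\]
For all sufficiently large $n$, this is at least $W_k(M)/222$.
\item For every prime power $q\ge23$, there is a connected matroid of rank $2k+4$,
realisable over $\F_q$, for which $R_{k,k+4}$ is not injective.
\end{enumerate}
\end{theorem}

This determines the values of $k$ for which Question~\ref{ques} has a positive answer.

\begin{corollary}\label{cor}
Fix $k\ge0$. The map $R_{k,l}$ is injective for every matroid, of any rank $d$,
and every $l$ with $k\le l\le d-k$ if and only if $k\le1$.
\end{corollary}

All our counterexamples have $l=d-k$ and $l\ge k+4$.
We do not settle the restricted question in which $l=k+1$.
For lines and planes, we prove the following bound.

\begin{proposition}\label{proplp}
For every matroid of rank at least $5$, we have $\dim\ker R_{2,3}\le1$.
\end{proposition}

\subsection{Idea of the proofs}
In a uniform matroid, $R_{k,l}$ agrees with the weighted matrix of \cite{HW17} after rescaling
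rows and columns. For consecutive ranks, this survives the formation of direct sums.
For distant ranks it does not, and the sizes of the summands become parameters on which the
rank of $R_{k,l}$ can depend.

We use direct sums of equal uniform matroids and one line. These have four types of flats of
rank $2$ and four types of flats of corank $2$. On functions that depend only on the type,
$R_{2,d-2}$ is therefore a $4\times4$ matrix. We call such functions \emph{symmetric}.
The singularity of this matrix is a linear condition on the size of the line.

\begin{theorem}\label{thm3}
Let $a\ge2$, $3\le m<n$ and $N\ge2$. Put $c=n-m$ and $d=am+2$.
For the matroid $U_{m,n}^{\oplus a}\oplus U_{2,N}$, the kernel of $R_{2,d-2}$ contains a
non-zero symmetric function if and only if
\begin{equation}\label{crit}
(a-1)\,n\,c^2\,N=(an-c-1)\bigl(2(n-1)(c+1)-(a-1)\,n\,(c-2)\bigr).
\end{equation}
\end{theorem}

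Theorem~\ref{thm1} comes from an integer solution of \eqref{crit}.
To obtain Theorem~\ref{thm2}, we multiply the resulting function by a function on a product of
lines, or on a projective geometry, whose sums over flats vanish in every rank except the middle one.

\subsection*{Outline}
Section~\ref{prelim} fixes notation and recalls the case $k=1$.
Theorems~\ref{thm1} and~\ref{thm3} are proved in Section~\ref{secsym}, and
Theorem~\ref{thm2} and Corollary~\ref{cor} in Section~\ref{sechigh}.
Section~\ref{seccomp} compares these results with the case of consecutive ranks and proves
Proposition~\ref{proplp}. Section~\ref{examples} gives explicit elements of the kernel,
which can be checked by hand.

\subsection*{Conventions and Notations}
Matroids are finite and simple. Functions take values in $\Q$, whatever the field over which a
matroid is realised. The matrices $R_{k,l}$ are integral, so all statements hold over every
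field of characteristic zero. Flats of rank $1$, $2$ and $3$ are called points, lines and planes.
We write $F\lessdot G$ when $G$ covers $F$.

\section{Preliminaries}\label{prelim}

\subsection{Matroids and Radon transforms}
For background on matroids, see \cite{Oxl11}.
Let $M$ be a matroid of rank $d$ on $E$. We denote its lattice of flats by $L(M)$ and the set
of flats of rank $k$ by $L^k(M)$.

The flats of $U_{m,n}$ are the subsets with fewer than $m$ elements, whose rank is their
cardinality, together with the ground set. The flats of $M\oplus M'$ are the unions
$F\sqcup F'$ with $F\in L(M)$ and $F'\in L(M')$, and ranks add.

\begin{definition}
For a function $f\colon L^k(M)\to\Q$, define $\widehat f\colon L(M)\to\Q$ by
\[
\widehat f(G)=\sum_{F\in L^k(M),\ F\subseteq G}f(F).
\]
\end{definition}

Thus $R_{k,l}f$ is the restriction of $\widehat f$ to $L^l(M)$.
The function $\widehat f$ vanishes below rank $k$ and equals $f$ in rank $k$.
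The next lemma is known \cite{Kun79}. We include a proof because Corollary~\ref{cor} uses it.

\begin{lemma}\label{points}
For $1\le l\le d-1$, the map $R_{1,l}$ is injective.
\end{lemma}

\begin{proof}
Let $R_{1,l}f=0$ and put $S=\widehat f(E)$. After changing the sign of $f$, we may assume $S\ge0$.
Let $F$ be a flat of rank less than $l$, and let $\nu(F)$ be the number of flats covering it.
Then $\nu(F)\ge2$, since $F$ has corank at least $2$.
The sets $G\setminus F$ with $F\lessdot G$ partition $E\setminus F$, so
\[
(\nu(F)-1)\,\widehat f(F)=\sum_{F\lessdot G}\widehat f(G)-S.
\]
If $S>0$, descending induction on the rank gives $\widehat f(F)<0$ for every such $F$.
This contradicts $\widehat f(\varnothing)=0$. Hence $S=0$, and the same induction shows that
$\widehat f$ vanishes in all ranks at most $l$. In particular, $f=0$.
\end{proof}

\subsection{The graded M\"obius algebra}
The \emph{graded M\"obius algebra} $\B^\bullet(M)$ has a basis $(y_F)_{F\in L(M)}$, graded by
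rank. The product $y_Fy_G$ is $y_{F\vee G}$ when the ranks of $F$ and $G$ add up to that of
$F\vee G$, and is zero otherwise. For $\omega=\sum_{e\in E}y_{\{e\}}$, we have
\begin{equation}\label{chev}
\omega\,y_F=\sum_{F\lessdot G}|G\setminus F|\,y_G .
\end{equation}

\begin{theorem}[{\cite{HW17,BHMPW}}]\label{HL}
For $k\le l\le d-k$, multiplication by $\omega^{l-k}$ is an injective map $\B^k(M)\to\B^l(M)$.
\end{theorem}

We need this theorem only for the comparison in Proposition~\ref{steps}.

\section{Symmetric functions on sums of uniform matroids}\label{secsym}
In this section, we prove Theorems~\ref{thm1} and~\ref{thm3}.
Fix $a,m,n,N,c,d$ as in Theorem~\ref{thm3}, and let $M=U_{m,n}^{\oplus a}\oplus U_{2,N}$.
Let $E_1,\dots,E_a$ be the ground sets of the copies of $U_{m,n}$, and let $E_0$ be that of $U_{2,N}$.

\subsection{Lines and flats of corank two}
Since $m\ge3$, the lines of $M$ are of four types:
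\begin{enumerate}[label=\textnormal{(\arabic*)}]
\item two elements of the same set $E_i$, where $i\ge1$;
\item an element of $E_i$ and an element of $E_j$, where $1\le i<j$;
\item an element of $E_i$, where $i\ge1$, and an element of $E_0$;
\item the set $E_0$.
\end{enumerate}

\begin{definition}
A function $f\colon L^2(M)\to\Q$ is \emph{symmetric} if it is constant on each type.
We then write $f=(f_1,f_2,f_3,f_4)$ for its four values.
\end{definition}

For a flat $G$, put $x_i=|G\cap E_i|$ for $1\le i\le a$, and put $y=|G\cap E_0|$.
Counting the lines of each type in $G$, we find that a symmetric function satisfies
\begin{equation}\label{count}
\widehat f(G)=f_1\sum_i\binom{x_i}{2}+f_2\sum_{i<j}x_ix_j+f_3\,y\sum_ix_i+
\begin{cases}f_4&\text{if }y=N,\\0&\text{otherwise.}\end{cases}
\end{equation}

Put $\delta_i=n-x_i$. The flat $G\cap E_i$ has corank $0$, $1$ or $2$ in $U_{m,n}$ exactly when
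$\delta_i$ equals $0$, $c+1$ or $c+2$, respectively.
Hence the flats of corank $2$ in $M$ are also of four types:
\begin{enumerate}[label=\textnormal{(\Alph*)}]
\item all $\delta_i$ are zero, and $y=0$;
\item one $\delta_i$ equals $c+1$, the others are zero, and $y=1$;
\item one $\delta_i$ equals $c+2$, the others are zero, and $y=N$;
\item two of the $\delta_i$ equal $c+1$, the others are zero, and $y=N$.
\end{enumerate}

The following identity lets us evaluate \eqref{count} in terms of the $\delta_i$.

\begin{lemma}\label{compl}
The polynomial
\[
\varphi(x_1,\dots,x_a)=(a-1)\,n\sum_i\binom{x_i}{2}-(n-1)\sum_{i<j}x_ix_j
\]
satisfies $\varphi(n-\delta_1,\dots,n-\delta_a)=\varphi(\delta_1,\dots,\delta_a)$.
\end{lemma}

\begin{proof}
With $\Delta=\sum_i\delta_i$, we have
\begin{align*}
\sum_i\binom{n-\delta_i}{2}&=a\binom n2-(n-1)\Delta+\sum_i\binom{\delta_i}{2},\\
\sum_{i<j}(n-\delta_i)(n-\delta_j)&=\binom a2n^2-(a-1)\,n\,\Delta+\sum_{i<j}\delta_i\delta_j .
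\end{align*}
Multiply the first line by $(a-1)n$ and the second by $n-1$, and subtract.
The constant terms cancel, and so do the multiples of $\Delta$.
\end{proof}

\subsection{The singularity criterion}

\begin{proof}[Proof of Theorem~\ref{thm3}]
Let $f$ be symmetric. By \eqref{count}, $\widehat f$ vanishes on the flat of type (A) if and
only if $(n-1)f_1+(a-1)nf_2=0$. This means that
\[
(f_1,f_2)=\lambda\,\bigl((a-1)n,\,-(n-1)\bigr)
\]
for some $\lambda\in\Q$. Assume that this holds.
By Lemma~\ref{compl}, the first two terms of \eqref{count} then add up to
$\lambda\,\varphi(\delta_1,\dots,\delta_a)$.
The vanishing of $\widehat f$ on the types (B), (C) and (D) therefore reads
\begin{align}
\lambda(a-1)n\binom{c+1}{2}+f_3\,(an-c-1)&=0,\label{eqB}\\
\lambda(a-1)n\binom{c+2}{2}+f_3\,N(an-c-2)+f_4&=0,\label{eqC}\\
\lambda\bigl((a-1)n\,c(c+1)-(n-1)(c+1)^2\bigr)+f_3\,N(an-2c-2)+f_4&=0.\label{eqD}
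\end{align}
Since $an-c-1>0$, equation \eqref{eqB} gives
\[
f_3=-\lambda\,\frac{(a-1)\,n\,c\,(c+1)}{2(an-c-1)},
\]
and then \eqref{eqC} determines $f_4$ as a multiple of $\lambda$.
So the symmetric functions satisfying the conditions for (A), (B) and (C) form a
one-dimensional space with coordinate $\lambda$.

On this space, \eqref{eqD} is equivalent to the difference of \eqref{eqC} and \eqref{eqD}, namely
\[
\frac{\lambda(c+1)}{2}\bigl(2(n-1)(c+1)-(a-1)n(c-2)\bigr)+f_3\,Nc=0 .
\]
Substituting the value of $f_3$ turns this into
\[
\frac{\lambda(c+1)}{2}
\left(2(n-1)(c+1)-(a-1)n(c-2)-\frac{(a-1)\,n\,c^2N}{an-c-1}\right)=0 .
\]
There is a solution with $\lambda\ne0$ if and only if \eqref{crit} holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Take $(a,m,n,N)=(2,3,4,24)$, so that $c=1$ and $d=8$.
Both sides of \eqref{crit} are equal to $96$.
\end{proof}

\section{Kernels in higher rank}\label{sechigh}
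In this section, we prove Theorem~\ref{thm2}. By Theorem~\ref{thm1}, we may fix a non-zero
function $f$ on $L^2(M_0)$ such that $\widehat f$ vanishes in rank $6$. Put $t=k-2\ge1$.

\subsection{Direct sums with lines}

\begin{proof}[Proof of Theorem~\ref{thm2}\textnormal{(a)}]
The matroid $M=M_0\oplus U_{2,n}^{\oplus t}$ has rank $8+2t=2k+4$.
It is a direct sum of uniform matroids, so it is realisable over $\Q$.
Write its flats as tuples $(G_0,G_1,\dots,G_t)$.

Let $K$ be the space of functions on the points of $U_{2,n}$ with sum zero.
It has dimension $n-1$. For $g\in K$, the function $\widehat g$ vanishes in ranks $0$ and $2$.
Given $g_1,\dots,g_t\in K$, define $h$ on $L^k(M)$ by
\[
h(F_0,F_1,\dots,F_t)=f(F_0)\,g_1(F_1)\cdots g_t(F_t)
\]
if $F_0$ is a line and $F_1,\dots,F_t$ are points, and by $h=0$ otherwise. Then
\[
\widehat h(G_0,G_1,\dots,G_t)=\widehat f(G_0)\,\widehat g_1(G_1)\cdots\widehat g_t(G_t).
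\]
Suppose that $(G_0,\dots,G_t)$ has rank $k+4=t+6$. If some $G_i$ with $i\ge1$ is not a point,
then $\widehat g_i(G_i)=0$. Otherwise $G_0$ has rank $6$, and $\widehat f(G_0)=0$.
Thus $h\in\ker R_{k,k+4}$.
Since $f\ne0$, this construction embeds $K^{\otimes t}$ in the kernel, which proves the first bound.

The matroid $M_0$ has $12+16+192+1=221$ lines. The number $W_k(M)$ is the coefficient of
$z^{t+2}$ in $(1+nz+z^2)^t\sum_iW_i(M_0)z^i$. Hence $W_k(M)=221\,n^t+O(n^{t-1})$ as
$n\to\infty$, and $(n-1)^t\ge W_k(M)/222$ for large $n$.
\end{proof}

\subsection{Projective cones}
Let $q\ge23$ be a prime power. A projective line over $\F_q$ has at least $24$ points, so $M_0$
is realised by $32$ one-dimensional subspaces of $V_0=\F_q^8$.
We identify the flats of a realised matroid with the subspaces that they span.

Let $A=\F_q^{2t}$, let $V=V_0\oplus A$, and let $\pi\colon V\to V_0$ be the projection.
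Let $C$ be the usual projective cone over $M_0$ with apex $A$.
Its elements are the one-dimensional subspaces $P\subseteq V$ such that $\pi(P)$ is zero or an
element of $M_0$.

\begin{lemma}\label{cone}
The matroid $C$ is connected and has rank $2k+4$.
Its flats are the subspaces $U\subseteq V$ with $\pi(U)\in L(M_0)$.
\end{lemma}

\begin{proof}
If $U$ is spanned by elements of $C$, then $\pi(U)$ is spanned by elements of $M_0$.
Conversely, suppose that $\pi(U)$ is spanned by elements of $M_0$. Lift each of them to a
one-dimensional subspace of $U$. These lifts, together with the one-dimensional subspaces of
$U\cap A$, are elements of $C$ and span $U$.
This describes the flats. Taking $U=V$ shows that $C$ has rank $8+2t$.

Fix an element $P_0\subseteq A$. For any other element $P$ of $C$, all $q+1$ one-dimensional
subspaces of $P+P_0$ are elements of $C$. So $P$ and $P_0$ lie in a common circuit, and $C$ is connected.
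\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}\textnormal{(b)}]
The space $A$ has more subspaces of dimension $t$ than of dimension $t+1$.
Hence there is a non-zero function $g$ on the former such that $\widehat g$ vanishes on the latter.
If $Z\subseteq A$ has dimension $z>t$, double counting gives
\[
\frac{q^{z-t}-1}{q-1}\,\widehat g(Z)=\sum_{Z'\subseteq Z,\ \dim Z'=t+1}\widehat g(Z')=0 .
\]
So $\widehat g(Z)=0$ whenever $\dim Z\ne t$.

Define $h$ on $L^k(C)$ by $h(U')=f(\pi(U'))\,g(U'\cap A)$ if $\dim\pi(U')=2$, and by $h(U')=0$
otherwise. For a line $F$ of $M_0$ and a $t$-dimensional subspace $X\subseteq A$, we have
$h(F\oplus X)=f(F)g(X)$. Thus $h\ne0$.

Let $U$ be a flat of $C$, and put $G=\pi(U)$ and $Z=U\cap A$.
Fix a line $F\subseteq G$ of $M_0$ and a $t$-dimensional subspace $X\subseteq Z$.
The subspaces $U'\subseteq U$ with $\pi(U')=F$ and $U'\cap A=X$ correspond to the complements of
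$Z/X$ in $(U\cap\pi^{-1}(F))/X$. There are $q^{2(\dim Z-t)}$ of them, and they are flats by
Lemma~\ref{cone}. Therefore
\[
\widehat h(U)=q^{2(\dim Z-t)}\,\widehat f(G)\,\widehat g(Z).
\]
Now let $\dim U=k+4=t+6$. If $\dim Z\ne t$, then $\widehat g(Z)=0$.
If $\dim Z=t$, then $G$ has rank $6$ and $\widehat f(G)=0$. Hence $R_{k,k+4}h=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The case $k=0$ is trivial, and the case $k=1$ is Lemma~\ref{points}.
For $k\ge2$, Theorems~\ref{thm1} and~\ref{thm2} give counterexamples with $d=2k+4$ and $l=d-k$.
\end{proof}

\section{Comparison with consecutive ranks}\label{seccomp}
We first show that, for the matroids of Section~\ref{secsym}, no information is lost when the
rank is raised one step at a time.

\begin{proposition}\label{steps}
Let $M$ be a direct sum of uniform matroids, of total rank $d$, and let $k<l\le d-k$.
Then the composite $R_{l-1,l}\circ\dots\circ R_{k,k+1}$ is injective.
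\end{proposition}

\begin{proof}
For a flat $F$, let $w(F)$ be the product of the numbers $n-m+1$ over those summands $U_{m,n}$
whose ground set is contained in $F$. If $F\lessdot G$, then $|G\setminus F|=w(G)/w(F)$.
By \eqref{chev}, the basis $z_F=w(F)\,y_F$ of $\B^\bullet(M)$ satisfies
\[
\omega\,z_F=\sum_{F\lessdot G}z_G .
\]
In this basis, multiplication by $\omega$ on $\B^r(M)$ is the map $R_{r,r+1}$.
The claim follows from Theorem~\ref{HL}.
\end{proof}

The matrix of this composite counts the maximal chains from $F$ to $G$.
For $M_0$ and $(k,l)=(2,6)$, it has full rank, but the rank drops when its non-zero entries are
replaced by $1$.

We now turn to lines and planes in an arbitrary matroid. The proof is an application of the
M\"obius function method of Dowling and Wilson \cite{DW75}, on which Kung's work also builds.

\begin{proof}[Proof of Proposition~\ref{proplp}]
Truncating to rank $5$ changes neither the lines nor the planes, so we may assume that $M$ has
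rank $5$. Let $\mu$ be the M\"obius function of $L(M)$. No two lines span $M$, so every function
$f$ on $L^2(M)$ satisfies
\[
\sum_{G\in L(M)}\mu(G,E)\,\widehat f(G)^2
=\sum_{F,F'\in L^2(M)}f(F)f(F')\sum_{G\supseteq F\vee F'}\mu(G,E)=0 .
\]
Suppose that $R_{2,3}f=0$. Then $\widehat f$ vanishes in ranks $0$, $1$ and $3$.
We have $\mu(H,E)=-1$ for a hyperplane $H$. By Rota's sign theorem \cite{Rot64}, $\mu(F,E)$ is
non-zero of sign $(-1)^r$ for a flat $F$ of corank $r$, so it is negative for a line. Hence
\[
\widehat f(E)^2=\sum_{H\in L^4(M)}\widehat f(H)^2+\sum_{F\in L^2(M)}|\mu(F,E)|\,f(F)^2 .
\]
It follows that the linear functional $f\mapsto\widehat f(E)$ is injective on $\ker R_{2,3}$.
\end{proof}

\begin{remark}
The proof shows that a function on the lines is determined by its sums over the planes together
with its total sum. We do not know whether the total sum can always be omitted.
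\end{remark}

\section{Examples}\label{examples}

\subsection{The matroid $M_0$}
The matroid $M_0$ has $221$ lines and $333$ flats of rank $6$.
The table gives the number of lines of each type contained in a flat of rank $6$.
\[
\begin{array}{c|c|c|cccc}
\text{type}&(x_1,x_2,y)&\text{number of flats}&(1)&(2)&(3)&(4)\\\hline
\text{(A)}&(4,4,0)&1&12&16&0&0\\
\text{(B)}&(2,4,1)\text{ or }(4,2,1)&288&7&8&6&0\\
\text{(C)}&(1,4,24)\text{ or }(4,1,24)&8&6&4&120&1\\
\text{(D)}&(2,2,24)&36&2&4&96&1
\end{array}
\]
The symmetric function $f=(12,-9,-2,204)$ lies in the kernel of $R_{2,6}$, since
\begin{align*}
144-144&=0,&84-72-12&=0,\\
72-36-240+204&=0,&24-36-192+204&=0.
\end{align*}
This verifies Theorem~\ref{thm1} independently of Theorem~\ref{thm3}.

\subsection{Further solutions}
The following parameters also satisfy \eqref{crit}.
In each case, $R_{2,d-2}$ is not injective for $U_{m,n}^{\oplus a}\oplus U_{2,N}$.
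\[
\begin{array}{c|cccccc}
a&3&2&4&2&2&7\\
(m,n)&(3,4)&(5,8)&(3,4)&(7,9)&(7,8)&(3,4)\\
N&25&8&28&20&63&39\\\hline
d&11&12&14&16&16&23
\end{array}
\]
For instance, $U_{5,8}\oplus U_{5,8}\oplus U_{2,8}$ has only $24$ elements.
Its flats of types (A), (B), (C) and (D) contain, respectively,
\[
(56,64,0,0),\qquad(34,32,12,0),\qquad(31,24,88,1),\qquad(12,16,64,1)
\]
lines of the four types. The symmetric function $(8,-7,-4,272)$ is orthogonal to all four
vectors, so it lies in the kernel of $R_{2,10}$.

\end{document}
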